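\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\HH}{\mathcal H}
\newcommand{\GG}{\mathcal G}
\newcommand{\FF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\BB}{\mathcal B}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\RR}{\mathcal R}
\newcommand{\TT}{\mathcal T}
\newcommand{\R}{\mathbb R}
\newcommand{\eu}{\mathrm e}
\newcommand{\eps}{\varepsilon}

\title{Sharp Bounds on Polychromatic Colorings of $t$-tuples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, for all fixed $d$ and $t$, how large the hyperedges of a shrinkable hypergraph of VC-dimension $d$ must be to guarantee a $k$-coloring of its $t$-tuples in which every large hyperedge contains all colors. The threshold is $\Theta(k^{1/(t-d+1)})$ if $t\geq d$, and it is infinite if $t<d$. This improves Smorodinsky's upper bound $O(k^{1/(t-d)})$, which required $t>d$. It also shows that the counting lower bound $\Omega(k^{1/t})$ is not tight for any $d\geq2$.

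Shrinkability can be dropped, at the cost of a logarithmic factor when $t>d$ and with a larger polynomial bound when $t=d$. For points and balls in $\R^D$ we obtain the threshold $O(\sqrt k)$ for tuples of size $\lfloor(D+3)/2\rfloor$. For $D\geq3$ only an exponential bound was known for these tuples, and finding a polynomial one was an open problem.

The main upper bound comes from a modular form of the Frankl--Pach theorem, which gives each hyperedge of suitable size a tuple of its own. The lower bound nests sparse Ramsey systems inside one another. The geometric bound rests on the hard Lefschetz theorem for polytopes and on a degeneracy ordering of tuples.
\end{abstract}

\section{Introduction}
Let $H=(V,E)$ be a finite hypergraph, and call the $t$-element subsets of $V$ its \emph{$t$-tuples}. We write $f_H(t,k)$ for the least $m$ such that the $t$-tuples can be colored from $[k]=\{1,\dots,k\}$ with all $k$ colors occurring inside every hyperedge that has $m$ or more vertices. Such a coloring is called \emph{polychromatic}. For a class $\HH$ of hypergraphs, $f_\HH(t,k)$ is the supremum of $f_H(t,k)$ over $H\in\HH$. A hyperedge with $m$ vertices holds only $\binom mt$ tuples, which gives the \emph{counting bound} $\Omega(k^{1/t})$ for every class considered below.

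The motivating examples are geometric: $V$ is a point set, and the hyperedges are its intersections with balls or halfspaces. These examples have two combinatorial properties in common. They have bounded \emph{VC-dimension}, which is the largest size of a set $X$ that is \emph{shattered}, meaning that every subset of $X$ is a \emph{trace} $e\cap X$ with $e\in E$. They are also \emph{shrinkable}: each hyperedge $e$ contains hyperedges of all the sizes $1,\dots,|e|$.

The case $t=1$ originates in Pach's work on decomposing multiple coverings~\cite{Pach80}. The threshold is linear in $k$ for halfplanes~\cite{SY} and for translates of a convex polygon~\cite{GV}. It is infinite for discs~\cite{PTT}, and even for unit discs~\cite{PP}. Thus the VC-dimension alone does not control vertex colorings. See~\cite{Pal} for recent progress on abstract hypergraphs.

Colorings of tuples were introduced by Ackerman, Keszegh and P\'alv\"olgyi~\cite{AKP}. Biniaz et al.~\cite{BDMSSS} showed that here the VC-dimension does suffice. They proved bounds exponential in $k$ for $(d+1)$-tuples in shrinkable hypergraphs of VC-dimension $d$, and for $\lfloor(D+3)/2\rfloor$-tuples with respect to balls in $\R^D$. Smorodinsky~\cite{Smo} replaced the first bound by $O(k^{1/(t-d)})$ for all $t>d$, and proved $O(k^{1/(t-1)})$ for discs and pseudo-discs. He asked whether the counting bound is the truth for discs, and whether his polynomial bounds extend to $\lfloor(D+3)/2\rfloor$-tuples for balls in higher dimensions. To our knowledge, nothing beyond counting was known from below for $t\geq d$, and no general upper bound was known for $t=d$.

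\paragraph{Our results.}
Let $\HH_d$ be the class of shrinkable hypergraphs of VC-dimension at most $d$. Our main result determines its threshold, up to a constant factor, for every tuple size.

\begin{theorem}\label{thm:main}
Fix integers $d,t\geq1$. If $t\geq d$, then
\[
 f_{\HH_d}(t,k)=\Theta_{d,t}\bigl(k^{1/(t-d+1)}\bigr).
\]
If $t<d$, then $f_{\HH_d}(t,2)=\infty$.
\end{theorem}

In particular, the threshold has order $k$ for $d$-tuples and order $\sqrt k$ for $(d+1)$-tuples. For hypergraphs that are also closed under intersections we find its exact value (Corollary~\ref{cor:exact}).

Next, let $\GG_d$ be the class of all hypergraphs of VC-dimension at most $d$. The results of~\cite{BDMSSS,Smo} do not apply to this class.

\begin{theorem}\label{thm:general}
Fix $d\geq1$. For every fixed $t>d$ and all $k\geq2$,
\[
 f_{\GG_d}(t,k)=O_{d,t}\bigl((k\log k)^{1/(t-d+1)}\bigr).
\]
Moreover, $f_{\GG_d}(d,k)=O_d(k^d)$.
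\end{theorem}

Together with Theorem~\ref{thm:main}, this shows that $f_{\GG_d}(t,k)$ is finite exactly when $t\geq d$, and that the exponent $1/(t-d+1)$ is correct for $t>d$. We do not know whether the logarithm is needed, or the right exponent for $t=d$.

For halfspaces and balls, $d$ can be replaced by about half of the dimension.

\begin{theorem}\label{thm:geo}
Let $\HH$ be the class of hypergraphs defined by points and halfspaces in $\R^D$, with $s=\lfloor D/2\rfloor$, or by points and balls in $\R^D$, with $s=\lfloor(D+1)/2\rfloor$. For all fixed $D\geq2$ and $t>s$,
\[
 f_\HH(t,k)=O_{D,t}\bigl(k^{1/(t-s+1)}\bigr).
\]
In particular, the threshold for balls and $\lfloor(D+3)/2\rfloor$-tuples is $O_D(\sqrt k)$.
\end{theorem}

This answers the question of~\cite{Smo} on balls. When $s=1$, as for discs, the bound matches the counting bound. For $s\geq2$ we have no matching geometric lower bound.

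\paragraph{Proof outline.}
Consider Theorem~\ref{thm:main} with $t=d+1$. Suppose that each hyperedge $e$ could be given a $d$-tuple $\sigma(e)\subseteq e$ that no other hyperedge receives. Let $e$ claim the $(d+1)$-tuples lying between $\sigma(e)$ and $e$. No tuple is claimed more than $d+1$ times, so Hall's theorem lets $e$ keep about $|e|/(d+1)$ of them for itself. Now reserve a separate range of colors for each size, and let every hyperedge use the range of its size on the tuples it keeps. A hyperedge of size $m$ contains hyperedges of all smaller sizes, so it collects $\Omega(m^2)$ colors. The map $\sigma$ need not exist, but it does exist on the hyperedges whose sizes lie in a suitable residue class, and this is enough.

Assigning tuples to smaller subsets by Hall's theorem is an idea of~\cite{Smo}. There a hyperedge takes all of its colors from one such subset. We gain a factor $m$ by taking different colors from $\Omega(m)$ of them.

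The lower bound shows that no further gain is possible. We construct hypergraphs of VC-dimension $d$ in which every coloring admits a linearly ordered hyperedge where the color of a tuple does not depend on its last $d-1$ vertices.

For Theorems~\ref{thm:general} and~\ref{thm:geo}, a degeneracy ordering of tuples supplies the $\Omega(m)$ subsets. Each of them provides a small palette of colors, and the palettes are designed to overlap little. A final step adds the colors that are still missing.

Sections~\ref{sec:upper} and~\ref{sec:lower} contain the two halves of Theorem~\ref{thm:main}. Theorem~\ref{thm:general} is proved in Section~\ref{sec:general}, and Theorem~\ref{thm:geo} in Section~\ref{sec:geo}.

\section{Coloring tuples in shrinkable hypergraphs}\label{sec:upper}
The next lemma uses the inclusion-matrix method of Frankl and Pach~\cite{FP83,FP84}, and part~(a) follows directly from their work. Their bound for uniform families has a shadow version~\cite{GXYZZ} and modular versions~\cite{FHR}. Part~(b) is the form that we need.

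\begin{lemma}\label{lem:FP}
Let $\FF\subseteq2^V$ have VC-dimension at most $d$.
\begin{enumerate}
\item[(a)] There is an injection $\sigma$ on $\FF$ with $\sigma(e)\subseteq e$ and $|\sigma(e)|\leq d$ for all $e\in\FF$.
\item[(b)] If $p>d$ is a prime and $|e|\equiv d\pmod p$ for all $e\in\FF$, then $\sigma$ can be chosen with $|\sigma(e)|=d$ for all $e\in\FF$.
\end{enumerate}
\end{lemma}
\begin{proof}
Work over $\mathbb F_p$, with $p$ any prime in~(a). Form a matrix with a row for each $e\in\FF$. Its columns are the sets $S\subseteq V$ with $|S|\leq d$ in~(a), and with $|S|=d$ in~(b). The entry is $1$ if $S\subseteq e$ and $0$ otherwise. It suffices to show that the rows are linearly independent. Then some square submatrix using all rows is nonsingular, and a nonzero term of its determinant defines $\sigma$.

Let $(\lambda_e)_{e\in\FF}$ be a nonzero vector, and put $\Lambda(S)=\sum_{e\supseteq S}\lambda_e$. We must find a column $S$ with $\Lambda(S)\neq0$. If $e$ is inclusion-maximal with $\lambda_e\neq0$, then $\Lambda(e)\neq0$. Hence there is an inclusion-minimal set $S$ with $\Lambda(S)\neq0$. For each $A\subseteq S$, inclusion--exclusion gives
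\[
 \sum_{e:\,e\cap S=A}\lambda_e=\sum_{A\subseteq B\subseteq S}(-1)^{|B\setminus A|}\Lambda(B)=\pm\Lambda(S)\neq0 .
\]
So $S$ is shattered and $|S|\leq d$, which proves~(a).

In~(b) we have $|e|-|S|\equiv d-|S|\pmod p$ and $0\leq d-|S|<p$. Therefore $\binom{|e|-|S|}{d-|S|}\equiv1\pmod p$ for every $e\supseteq S$, and
\[
 \sum_{S'\supseteq S,\ |S'|=d}\Lambda(S')=\sum_{e\supseteq S}\lambda_e\binom{|e|-|S|}{d-|S|}=\Lambda(S)\neq0 .
\]
Thus $\Lambda(S')\neq0$ for some $d$-set $S'$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Let $H\in\HH_d$ and $t\geq d$, and let $p$ be the least prime greater than $d$. Let $\FF$ consist of the hyperedges whose size is congruent to $d$ modulo $p$, and take $\sigma$ from Lemma~\ref{lem:FP}(b).

Let $e\in\FF$ claim the $\binom{|e|-d}{t-d}$ tuples $T$ with $\sigma(e)\subseteq T\subseteq e$. Since $\sigma$ is injective, a tuple is claimed at most $\binom td$ times. Put
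\[
 u(i)=\left\lfloor\binom{i-d}{t-d}\Big/\binom td\right\rfloor .
\]
Every subfamily $\BB\subseteq\FF$ claims at least $\sum_{e\in\BB}u(|e|)$ distinct tuples. By Hall's theorem, we can give each $e\in\FF$ a set of $u(|e|)$ tuples contained in $e$, with these sets pairwise disjoint.

For each $i\leq m$ with $i\equiv d\pmod p$, reserve $u(i)$ new colors. Every hyperedge of size $i$ uses each of these colors on one of the tuples it was given. Color the remaining tuples arbitrarily. By shrinkability, a hyperedge with at least $m$ vertices contains all the reserved colors. Their number is
\[
 \sum_{i\leq m,\ i\equiv d\ (\mathrm{mod}\ p)}u(i)=\Omega_{d,t}(m^{t-d+1})
\]
for large $m$. Choosing $m=O_{d,t}(k^{1/(t-d+1)})$ and identifying colors if there are more than $k$ completes the proof.
\end{proof}

For $t=d$ we have $u(i)=1$, so the proof gives $f_{\HH_d}(d,k)\leq d+p(k-1)$.

\section{A matching lower bound}\label{sec:lower}
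We need Ramsey families whose members have small intersections. Results of this kind are well known~\cite{Spe,BNRR}. We include the standard random construction.

\begin{lemma}\label{lem:ramsey}
For all $\ell\geq0$ and $N,K\geq1$ there are a finite set $U$ and a family of $N$-element subsets of $U$, called \emph{blocks}, with two properties. Distinct blocks share at most $\ell$ points. Every $K$-coloring of $\binom U\ell$ is constant on the $\ell$-subsets of some block.
\end{lemma}
\begin{proof}
A single block suffices if $\ell=0$ or $N\leq\ell$. Otherwise let $U=[n]$ with $n$ large. By Ramsey's theorem and double counting, every coloring has at least $cn^N$ monochromatic $N$-sets, where $c=c(\ell,N,K)>0$. Select each $N$-set independently with probability $q=n^{\ell+1/2-N}$.

There are at most $K^{n^\ell}$ colorings. By Chernoff's bound and a union bound, with probability tending to $1$ each of them has at least $\frac c2n^{\ell+1/2}$ selected monochromatic sets. The expected number of pairs of distinct selected sets that share more than $\ell$ points is $O(n^{2N-\ell-1}q^2)=O(n^\ell)$. So with probability tending to $1$ there are at most $n^{\ell+1/4}$ such pairs. Delete one set from each of them.
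\end{proof}

Call a hypergraph \emph{intersection-closed} if the intersection of any two hyperedges is a hyperedge.

\begin{proposition}\label{prop:lower}
Let $m\geq t\geq d\geq1$ and $k>\binom{m-d+1}{t-d+1}$. There is an intersection-closed $H\in\HH_d$ with $f_H(t,k)>m$.
\end{proposition}
\begin{proof}
Put $\ell=d-1$ and $K=k^{2^m}$. We define hypergraphs $H_1,\dots,H_m$, each with a vertex called its \emph{apex}. The hypergraph $H_1$ consists of its apex, which forms its only hyperedge. For $j\geq2$, apply Lemma~\ref{lem:ramsey} with $N=|V(H_{j-1})|$, and place a copy of $H_{j-1}$ on every block. The vertices of $H_j$ are the ground set $U$ and a new apex $v$. Its hyperedges are the sets $\{v\}\cup g$, where $g$ is either a hyperedge of one of the copies or a subset of $U$ with at most $\ell$ elements.

By induction, $H_j$ is shrinkable. It is also intersection-closed, because hyperedges of different copies meet in at most $\ell$ points.

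To bound the VC-dimension, we show by induction that every $(d+1)$-set $T$ contained in a hyperedge has an element $x$ that lies in all hyperedges containing $T\setminus\{x\}$. Such a set $T$ is not shattered. If $v\in T$, take $x=v$. Otherwise $T$ lies in a hyperedge of the copy on some block $B$, and we take the element $x$ provided by that copy. Since $|T\setminus\{x\}|=\ell+1$, every hyperedge containing $T\setminus\{x\}$ comes from the copy on $B$. It therefore contains $x$.

Now let $\chi$ be a $k$-coloring of the $t$-tuples of $H=H_m$. We choose an end-homogeneous sequence, in the manner of Erd\H os and Rado~\cite{ER}. Let $v_1$ be the apex of $H_m$. Suppose that $v_1,\dots,v_i$ have been chosen, where $i<m$ and $v_i$ is the apex of a copy of $H_{m-i+1}$. Color each $\ell$-subset $Q$ of the ground set $U$ of that copy by the vector
\[
 \bigl(\chi(R\cup Q):\ R\subseteq\{v_1,\dots,v_i\},\ |R|=t-\ell\bigr).
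\]
This uses at most $K$ colors. Take a monochromatic block, and let $v_{i+1}$ be the apex of the copy on it. All of $v_{i+1},\dots,v_m$ will lie in this block.

The set $\{v_1,\dots,v_m\}$ is a hyperedge. The color of a $t$-tuple in it depends only on the set $R$ of its first $t-\ell$ vertices, and $R\subseteq\{v_1,\dots,v_{m-\ell}\}$. So this hyperedge contains at most $\binom{m-\ell}{t-\ell}<k$ colors.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:main}]
For $t\geq d$, apply Proposition~\ref{prop:lower}. For $t<d$, run the same construction with $\ell=t$ and $K=2$, and delete the apex of $H_m$. The resulting hypergraph is shrinkable and has VC-dimension at most $t+1\leq d$. In every $2$-coloring of its $t$-tuples some block is monochromatic, and this block contains a hyperedge with $m-1$ vertices. Since $m$ is arbitrary, $f_{\HH_d}(t,2)=\infty$.
\end{proof}

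In the intersection-closed case, Proposition~\ref{prop:lower} cannot be improved at all.

\begin{corollary}\label{cor:exact}
For $t\geq d$ and $k\geq2$, the threshold of the class of intersection-closed members of $\HH_d$ is the least $m\geq t$ with $\binom{m-d+1}{t-d+1}\geq k$.
\end{corollary}
\begin{proof}
Only the upper bound remains. For a hyperedge $e$, take a minimal set $G\subseteq e$ such that all hyperedges containing $G$ contain $e$. By minimality, each $x\in G$ is avoided by some hyperedge containing $G\setminus\{x\}$. These hyperedges, their intersections and $e$ shatter $G$, so $|G|\leq d$. If $G\subseteq T\subseteq e$, then $e$ is the smallest hyperedge containing $T$. Hence every hyperedge of size $i\geq t$ has $\binom{i-d}{t-d}$ tuples of its own. Color as in Section~\ref{sec:upper}, now using all sizes. The number of colors is $\sum_{i=t}^m\binom{i-d}{t-d}=\binom{m-d+1}{t-d+1}$.
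\end{proof}

\section{From shrinkable to arbitrary hypergraphs}\label{sec:general}
A large hyperedge may now contain no smaller one. We develop a substitute, in a generality that also serves Section~\ref{sec:geo}.

For a family $\BB$ of sets, let $\partial_s\BB$ be the family of $s$-sets contained in some member of $\BB$. Following~\cite{Smo}, we say that $H$ satisfies the \emph{$(s,s+1,a)$-shadow condition} if $|\BB|\leq a|\partial_s\BB|$ whenever $X\subseteq V$ and $\BB$ is a family of $(s+1)$-element traces on $X$. By \cite[Lemma~7]{Smo}, this condition implies
\begin{equation}\label{eq:shadow}
 |\cA|\leq\eu\,aM\,|\partial_s\cA|
\end{equation}
for every $M\geq s+1$ and every family $\cA$ of $(s+1)$-tuples, each of which lies in a hyperedge with at most $M$ vertices. Here $\eu$ is Euler's number. Hypergraphs of VC-dimension at most $d$ satisfy the condition with $s=d$ and $a=2^d$, by \cite[Lemma~10]{Smo} or by Lemma~\ref{lem:FP}(a).

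\paragraph{A degeneracy ordering of tuples.}
Let $H$ have bounded VC-dimension and satisfy the $(s,s+1,a)$-shadow condition, with $a\geq1$. Fix $t>s$ and put $r=t-s$. Constants depend only on $s,t,a$ and the bound on the VC-dimension, and the integer $m$ is large in terms of all constants. Put $m_i=2^im$ for $i\geq0$. A hyperedge $e$ has \emph{scale} $i$ if $m_i\leq|e|<2m_i$.

We call the $s$-tuples \emph{roots}. Given a linear order of the roots, a root $S$ \emph{leads} a set $J$ if $S$ is the first root contained in $J$. The next lemma extends the vertex ordering that was used for discs in~\cite{Smo}.

\begin{lemma}\label{lem:order}
There are a constant $A\geq1$, a linear order of the roots, and sets $W_i(S)\subseteq V$ with $|W_i(S)|\leq A(i+1)^2m_i$ such that the following holds. If $S$ leads a subset $J$ of a hyperedge of scale $i$, then $J\setminus S\subseteq W_i(S)$.
\end{lemma}
\begin{proof}
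We list the roots one at a time. Let $\RR$ be the set of roots not yet listed. Let $\cA_i$ consist of the $(s+1)$-tuples that lie in a hyperedge of scale $i$ and have all their $s$-subsets in $\RR$. Write $\deg_i(S)$ for the number of members of $\cA_i$ containing $S$. Since $\partial_s\cA_i\subseteq\RR$, inequality~\eqref{eq:shadow} gives
\[
 \sum_{S\in\RR}\deg_i(S)=(s+1)|\cA_i|\leq2\eu(s+1)a\,m_i|\RR| .
\]
As $\sum_{i\geq0}(i+1)^{-2}<2$, some $S\in\RR$ satisfies
\[
 \sum_{i\geq0}\frac{\deg_i(S)}{(i+1)^2m_i}\leq A:=4\eu(s+1)a .
\]
List this root next, and put $W_i(S)=\{v:S\cup\{v\}\in\cA_i\}$. If $S$ turns out to lead $J$, then all roots in $J$ are in $\RR$ at this moment. This gives the required inclusion.
\end{proof}

Fix this order. Let $G_i$ be the graph on the roots that joins each $S$ to all later roots contained in $S\cup W_i(S)$. It is $m_i^{2s}$-degenerate.

\begin{lemma}\label{lem:clique}
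Let $C$ be a subset of a hyperedge of scale $i$, and let $1\leq h\leq|C|-s+1$. Then $G_i$ has a clique of $h$ roots, each of which leads a subset of $C$ with more than $|C|-h$ elements.
\end{lemma}
\begin{proof}
Put $J_1=C$. Let $S_j$ lead $J_j$, and obtain $J_{j+1}$ from $J_j$ by deleting one vertex of $S_j$. For $j<j'\leq h$, the root $S_{j'}$ differs from $S_j$ and lies in $J_j\subseteq S_j\cup W_i(S_j)$. It is later than $S_j$, so the two roots are adjacent.
\end{proof}

\paragraph{Palettes.}
A root is \emph{rich} in a hyperedge $e$ of scale $i$ if it leads a subset of $e$ with at least $m_i/2$ elements. Every $t$-tuple is led by exactly one root, so different roots can color the tuples they lead independently. The next lemma is a version of \cite[Lemma~4]{Smo} for several scales at once.

\begin{lemma}\label{lem:deliver}
There are constants $b,c_1>0$ with the following property. Let $S$ be a root, and let $\Pi_i(S)\subseteq[k]$, $i\geq0$, be palettes with
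\[
 w(S):=\sum_{i\geq0}(i+1)^{2r+1}|\Pi_i(S)|\leq c_1m^r .
\]
Then one can color at most $b\,w(S)$ of the $t$-tuples led by $S$ so that every hyperedge of scale $i$ in which $S$ is rich contains all colors of $\Pi_i(S)$.
\end{lemma}
\begin{proof}
Let $\QQ_i$ be the set of $t$-tuples that are led by $S$ and contained in $S\cup W_i(S)$. Then $|\QQ_i|\leq(A(i+1)^2m_i)^r$. If $S$ leads $J$, it also leads every tuple between $S$ and $J$. Hence a hyperedge of scale $i$ in which $S$ is rich contains at least $\binom{\lceil m_i/2\rceil-s}{r}\geq2\gamma m_i^r$ members of $\QQ_i$, for a constant $\gamma>0$. As long as at most $\gamma m^r$ tuples led by $S$ have been colored, such a hyperedge contains at least a fraction $\eps_i=\gamma A^{-r}(i+1)^{-2r}$ of the uncolored members of $\QQ_i$.

The hypergraph on $\binom Vt$ with hyperedges $\binom et$, $e\in E$, has bounded VC-dimension~\cite[Proposition~7]{AJKSY}. By the $\eps$-net theorem~\cite{HW}, there is a set of $O(\eps_i^{-1}\log(2/\eps_i))\leq b(i+1)^{2r+1}$ uncolored members of $\QQ_i$ that has a member in each of these hyperedges. For every $i$ and every color in $\Pi_i(S)$ in turn, choose such a set and give it that color. With $c_1=\gamma/b$, at most $\gamma m^r$ tuples are ever colored.
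\end{proof}

The palettes will come from the usual random construction of a disperser, followed by a greedy coloring.

\begin{lemma}\label{lem:palette}
Let $G$ be a $\Delta$-degenerate graph in which every vertex $S$ has a list $U(S)\subseteq[k]$. Let $0<p\leq1$, and let $h\geq1$ and $N\geq\max\{4,\,2\Delta+2,\,3p^{-1}\ln(4k)\}$ be integers. Then there are sets $P(S)\subseteq[k]$ with $|P(S)\cap U(S)|\leq4p|U(S)|$ such that, for every clique of size $h$, the union of the sets $P(S)$ over the clique misses at most
\[
 k\eu^{1-ph/2}+4p^{-1}\ln N
\]
colors.
\end{lemma}
\begin{proof}
Form sets $P_1,\dots,P_N$ by putting each color in each set independently with probability $p$. The probability that some color lies in more than $2pN$ sets is at most $k\eu^{-pN/3}\leq1/4$. Let $z$ be the displayed bound, rounded up. The probability that some $h$ of the sets all miss the same $z$ colors is at most
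\[
 N^h(\eu k/z)^z\eu^{-phz}=\bigl(N\eu^{-pz/2}\bigr)^h\bigl(k\eu^{1-ph/2}/z\bigr)^z\leq N^{-h}\leq1/4 .
\]
Fix an outcome in which neither event occurs. For each $S$ we have $\sum_j|P_j\cap U(S)|\leq2pN|U(S)|$. So at least $N/2\geq\Delta+1$ indices $j$ satisfy $|P_j\cap U(S)|\leq4p|U(S)|$. Greedily assign such an index $j(S)$ to every vertex, with adjacent vertices receiving different indices, and put $P(S)=P_{j(S)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general} for $t>d$]
Take $s=d$. Put $L=13d\,2^{t+2}$ and $k=\lfloor\beta m^{r+1}/\ln m\rfloor$, where $0<\beta\leq1$ is a small constant. It suffices to show that $f_H(t,k)\leq m$ for large $m$.

For each $i$, apply Lemma~\ref{lem:palette} to $G_i$, with all lists equal to $[k]$ and
\[
 p=L\ln m_i/m_i,\qquad h=\lfloor m_i/2\rfloor,\qquad N=m_i^{2d+1}.
\]
Let $\Pi_i(S)$ be the resulting sets. Then
\[
 w(S)\leq\sum_{i\geq0}(i+1)^{2r+1}\,\frac{4kL\ln m_i}{m_i}=O(\beta m^r),
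\]
so Lemma~\ref{lem:deliver} applies to every root if $\beta$ is small. By Lemma~\ref{lem:clique}, a hyperedge $e$ of scale $i$ contains a clique of $h$ rich roots. The number of colors missing from $e$ is therefore at most
\[
 \eu\,k\,m_i^{-L/6}+4(2d+1)m_i/L\leq13d\,m_i/L\leq2^{-t-2}|e| .
\]

We supply the missing colors on tuples that are still uncolored. Let $\BB$ be any family of hyperedges of size at least $m$, and let $\TT$ be the set of $t$-tuples contained in its members. Double counting gives $|\TT|\geq2^{-t}\binom{m-d}r|\partial_d\BB|$. Each colored member of $\TT$ is led by a root in $\partial_d\BB$, and each root has colored $O(\beta m^r)$ tuples. Hence, for small $\beta$, at least half of $\TT$ is uncolored.

Next, take $\sigma$ from Lemma~\ref{lem:FP}(a). There are at least $\binom{|e|-d}r\geq|e|/2$ tuples between $\sigma(e)$ and $e$, and a tuple arises in this way for at most $2^t$ hyperedges. So $|\TT|\geq2^{-t-1}\sum_{e\in\BB}|e|$, and $\TT$ has at least $2^{-t-2}\sum_{e\in\BB}|e|$ uncolored members. By Hall's theorem, every hyperedge of size at least $m$ can be given its own uncolored tuple for each color that it misses. Color these tuples accordingly, and the rest arbitrarily.
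\end{proof}

\paragraph{Tuples of size $d$.}
Here a root leads only one tuple, and we argue differently. We use Haxell's theorem~\cite{Hax}: if the vertices of a graph of maximum degree $\Delta$ are partitioned into nonempty classes of size at least $2\Delta$, then some independent set meets every class.

\begin{proof}[Proof of Theorem~\ref{thm:general} for $t=d$]
A \emph{blocker} of a set $A$ is a nonempty set $B\subseteq V\setminus A$ with $|B|\leq d+1$ that meets every hyperedge containing $A$. Call a $(d-1)$-set \emph{deep} if it has $K=2d^2k$ pairwise disjoint blockers. For each deep set $A$, fix $K$ such blockers and split them into $k$ classes of size $2d^2$.

Form a graph on the resulting pairs $(A,B)$. Join $(A,B)$ to $(A',B')$ if $A\neq A'$ and $A\cup\{x\}=A'\cup\{x'\}$ for some $x\in B$ and $x'\in B'$. The degrees are at most $(d+1)(d-1)$. Use Haxell's theorem to select one blocker from every class, with no two selected pairs adjacent. If $B$ is selected from the $c$th class of $A$, give color $c$ to all tuples $A\cup\{x\}$ with $x\in B$. No tuple receives two colors, and a hyperedge containing a deep set contains all colors.

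The $d$-tuples that contain no deep set are still uncolored. For two of them, write $S'\preceq S$ if every hyperedge containing $S$ contains $S'$. Turn this preorder into a partial order by ordering each equivalence class linearly. The \emph{height} of $S$ is the size of a longest chain with top element $S$. Color $S$ by the minimum of its height and $k$. A hyperedge containing $S$ contains every chain below $S$. So it contains all colors as soon as it contains $k$ pairwise comparable tuples.

Let $e$ be a hyperedge with no deep subset and with $|e|\geq Ck^d$, where $C=C(d)$ is large. No set $A\subseteq e$ with $|A|\leq d-1$ has $K+d$ pairwise disjoint blockers, since otherwise any $(d-1)$-subset of $e$ containing $A$ would be deep. Hence the union $X(A)$ of a maximal family of disjoint blockers of $A$ has size $O_d(k)$, and it meets every blocker of $A$.

Choose a random subset of $e$ of size $n=2(k+d)$. The expected number of pairs $(A,x)$ inside it with $|A|\leq d-1$ and $x\in X(A)$ is $O_d(kn^d/|e|)\leq n/2$. Fix an outcome with at most $n/2$ such pairs, and delete $x$ for each of them. This leaves a set $Y$ with $|Y|\geq k+d$ in which no subset of size at most $d-1$ has a blocker.

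Let $T\subseteq Y$ have size $d+1$. Then $T$ itself and all of its subsets of size at most $d-1$ are traces on $T$. Since $T$ is not shattered, some $x\in T$ lies in every hyperedge containing $T\setminus\{x\}$. By deleting such elements repeatedly, we find in each $J\subseteq Y$ with $|J|\geq d$ a $d$-tuple $S(J)$ such that every hyperedge containing $S(J)$ contains $J$. Put $J_1=Y$, and obtain $J_{j+1}$ from $J_j$ by deleting a vertex of $S(J_j)$. Then $S(J_1)\succeq\dots\succeq S(J_k)$ are $k$ distinct tuples in $e$, as required.
\end{proof}

\section{Halfspaces and balls in higher dimensions}\label{sec:geo}
Lifting to a paraboloid turns balls in $\R^D$ into halfspaces in $\R^{D+1}$. It is therefore enough to prove Theorem~\ref{thm:geo} for halfspaces, with $s=\lfloor D/2\rfloor$.

Every hyperedge is cut out by a halfspace with no point on its boundary, so it survives a small perturbation of the points. We may thus assume that $V\subset\R^D$ is in general position, and let $H$ be the hypergraph of all its intersections with halfspaces. This hypergraph is shrinkable and has VC-dimension at most $D+1$. For $v\in V$ and $y\in\R^D$, put
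\[
 g_v(y)=y_1v_1+\dots+y_{D-1}v_{D-1}+y_D-v_D .
\]
Each hyperedge equals $\{v:g_v(y)>0\}$ or $\{v:g_v(y)<0\}$ for all $y$ in some nonempty open set.

\paragraph{The shadow condition for halfspaces.}
We start with faces of polytopes. The next lemma is a weak form of the Gr\"unbaum--Kalai--Sarkaria inequality. Its derivation from the hard Lefschetz theorem is due to Kalai~\cite{Kal}; see also~\cite{Adi}.

\begin{lemma}\label{lem:faces}
If $\BB$ is a family of $(s+1)$-vertex faces of a simplicial $D$-polytope, then $|\BB|\leq(D+1)4^s|\partial_s\BB|$.
\end{lemma}
\begin{proof}
Let $R$ be the Stanley--Reisner ring over $\R$ of the boundary complex. The hard Lefschetz theorem~\cite{Sta,McM} provides linear forms $\theta_1,\dots,\theta_D,\omega$ such that, for $0\leq i\leq D/2$, multiplication by $\omega^{D-2i}$ maps the degree-$i$ part of $R/(\theta_1,\dots,\theta_D)$ onto its degree-$(D-i)$ part. Take $i=D-s-1$, so that $D-2i\geq1$. We obtain
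\[
 R_{s+1}=\theta_1R_s+\dots+\theta_DR_s+\omega R_s .
\]
The Stanley--Reisner ring $R'$ of the complex generated by $\BB$ is a quotient of $R$, so $\dim R'_{s+1}\leq(D+1)\dim R'_s$. The monomials supported on faces of this complex form a basis of $R'$. Thus $\dim R'_{s+1}\geq|\BB|$ and $\dim R'_s\leq\binom{2s-1}s|\partial_s\BB|$.
\end{proof}

A trace of a halfspace need not be a face. We handle the other traces by sampling, following Clarkson and Shor~\cite{CS}.

\begin{lemma}\label{lem:halfshadow}
The hypergraph $H$ satisfies the $(s,s+1,a)$-shadow condition for some $a=a(D)$.
\end{lemma}
\begin{proof}
Let $\BB$ be a family of $(s+1)$-element traces on $X\subseteq V$. We may assume that $|X|>D$, since otherwise $|\BB|\leq2^D$. By symmetry, at the cost of doubling $a$, we may assume that each $T\in\BB$ has the form $\{v\in X:g_v(y)>0\}$.

Let $y_T$ be the point of least Euclidean norm in the nonempty polyhedron
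\[
 \{y:\ g_v(y)\geq0\text{ for }v\in T,\ \ g_v(y)\leq0\text{ for }v\in X\setminus T\}.
\]
Let $I_T$ and $O_T$ consist of the points $v$ with $g_v(y_T)=0$ in $T$ and in $X\setminus T$, respectively. By general position, $|O_T|\leq D$. If $I_T=T$, then $T$ lies on a supporting hyperplane of the simplicial polytope $\operatorname{conv}X$, so it is a face. Lemma~\ref{lem:faces} bounds the number of these sets $T$.

Let $\BB'$ consist of the other members of $\BB$, for which $|I_T|\leq s$. Choose $Y\subseteq X$ uniformly at random. Call $T\in\BB'$ \emph{good} if $Y\cap T=I_T$ and $O_T\subseteq Y$. This has probability at least $2^{-s-1-D}$. For good $T$, consider the polyhedron
\[
 \{y:\ g_v(y)\geq0\text{ for }v\in I_T,\ \ g_v(y)\leq0\text{ for }v\in Y\setminus I_T\}.
\]
It contains $y_T$, and its constraints include all the original constraints that are tight at $y_T$. By convexity, $y_T$ is its unique point of least norm. So $Y$ and $I_T$ determine $y_T$, and hence determine $T=I_T\cup\{v\in X:g_v(y_T)>0\}$.

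Each $I_T$ is a subset of a member of $\partial_s\BB$. Therefore at most $2^s|\partial_s\BB|$ sets are good. Taking expectations gives $|\BB'|\leq2^{2s+1+D}|\partial_s\BB|$.
\end{proof}

Lemma~\ref{lem:halfshadow} and the shadow criterion of~\cite{Smo} already give the bound $O(k^{1/(t-s)})$. To gain another factor $m$ in the number of colors we use the tools of Section~\ref{sec:general}. By shrinkability, only hyperedges of size exactly $m$ need attention, and these have scale $0$.

\paragraph{Canonical subsets.}
The cutting lemma~\cite{CF} states that, given $n$ hyperplanes and $\rho>1$, one can divide $\R^D$ into $O(\rho^D)$ possibly unbounded simplices, the interior of each meeting at most $n/\rho$ of the hyperplanes. For a root $S$ and $0<\eta<1$, apply it with $\rho=A/\eta$ to the hyperplanes $\{g_v=0\}$, $v\in W_0(S)$. For each simplex, take the set of $v\in W_0(S)$ with $g_v>0$ throughout its interior, and likewise the set with $g_v<0$.

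We call these sets \emph{$\eta$-canonical} for $S$; they are a form of the Mnets of~\cite{MR}. There are $O(\eta^{-D})$ of them. Since $|W_0(S)|\leq Am$, every hyperedge $e$ contains an $\eta$-canonical set that omits at most $\eta m$ points of $e\cap W_0(S)$.

\paragraph{Coloring in rounds.}
Each root will keep a list of the colors that may still be missing from the hyperedges around it. Every round shortens the lists, so the next round needs fewer tuples.

\begin{proof}[Proof of Theorem~\ref{thm:geo}]
Put $\lambda=4^{D+1}$, let $L\geq2$ be a large constant, and set $k=\lfloor c_1m^{r+1}/(5L)\rfloor$. We show that $f_H(t,k)\leq m$ for large $m$. For $j\geq1$, define
\[
 \eps_j=\lambda^{1-j},\qquad x_j=(1-2^{-j})m,\qquad \eta_j=2^{-j}/6 .
\]
Thus $x_{j+1}=x_j+3\eta_jm$. Let $j^*$ be the least index with $\eps_{j^*}\leq L/m$. For $j<j^*$ we have $\lambda^{j-1}<m$, and so
\begin{equation}\label{eq:rounds}
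 2^{j(D+1)}=\lambda^{j/2}\leq\sqrt{\lambda m},\qquad \eta_jm\geq s+1 .
\end{equation}
A root is \emph{$j$-rich} in a hyperedge $e$ of size $m$ if it leads a subset of $e$ with at least $x_j$ elements. In particular, it is then rich in $e$.

We construct palettes $\Pi^{(j)}(S)$ for $j<j^*$, and lists $U_j(S)\subseteq[k]$ with $|U_j(S)|\leq\eps_jk$ for $j\leq j^*$. They will satisfy the following invariant.
\begin{quote}
$(*_j)$\quad If $S$ is $j$-rich in a hyperedge $e$ of size $m$, then every color outside $U_j(S)$ belongs to $\Pi^{(j')}(S')$ for some $j'<j$ and some root $S'$ that is rich in $e$.
\end{quote}
Start with $U_1(S)=[k]$. In round $j<j^*$, apply Lemma~\ref{lem:palette} to $G_0$ with the lists $U_j$ and
\[
 p_j=\frac{L2^{-j}}{\eps_jm},\qquad h_j=\lceil\eta_jm\rceil,\qquad N=m^{2s+1}.
\]
This is allowed because $1/m\leq p_j\leq1$. With the resulting sets $P(S)$, put $\Pi^{(j)}(S)=P(S)\cap U_j(S)$. Then
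\begin{equation}\label{eq:cost}
 |\Pi^{(j)}(S)|\leq4p_j\eps_jk=4L2^{-j}k/m .
\end{equation}

To define $U_{j+1}(S)$, consider each set $C$ that is $\eta_j$-canonical for $S$, lies in some hyperedge of size $m$, and has $|C|\geq x_j+h_j$. Lemma~\ref{lem:clique} gives a clique of $h_j$ roots, each leading a subset of $C$ with at least $x_j$ elements. Let $Z(C)$ be the set of colors that lie in no set $P(S')$ with $S'$ in this clique. Let $U_{j+1}(S)$ be the union of the sets $Z(C)$.

We verify $(*_{j+1})$. If $S$ is $(j+1)$-rich in $e$, then $|e\cap W_0(S)|\geq x_{j+1}-s$. By~\eqref{eq:rounds}, the hyperedge $e$ contains a set $C$ that is $\eta_j$-canonical for $S$ and satisfies
\[
 |C|\geq x_{j+1}-s-\eta_jm\geq x_j+h_j .
\]
All roots of its clique are $j$-rich in $e$. A color outside $U_{j+1}(S)$ lies in $P(S')$ for one of these roots $S'$. If the color is in $U_j(S')$, then it is in $\Pi^{(j)}(S')$. If not, we apply $(*_j)$ to $S'$.

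Next we bound the new lists. We have $p_jh_j\geq(L/24)(\lambda/4)^{j-1}\geq Lj/24$. Hence, for a constant $c_2$ that does not depend on $L$,
\[
 \frac{|U_{j+1}(S)|}k\leq c_2\,2^{jD}\eu^{-Lj/48}+c_2\,\eps_j\,2^{j(D+1)}\,\frac{m\ln m}{Lk}.
\]
If $L$ is large enough, the first term is at most $\lambda^{-j}/2=\eps_{j+1}/2$ for all $j\geq1$. By~\eqref{eq:rounds} and $k=\Omega(m^2)$, the second term is $O(\eps_jm^{-1/2}\ln m)$, which is at most $\eps_{j+1}/2$ for large $m$. This completes the round.

Finally, let $\Pi_0(S)$ be the union of $U_{j^*}(S)$ and all the palettes $\Pi^{(j)}(S)$, and let $\Pi_i(S)=\emptyset$ for $i\geq1$. By~\eqref{eq:cost},
\[
 |\Pi_0(S)|\leq Lk/m+4Lk/m\leq c_1m^r .
\]
Apply Lemma~\ref{lem:deliver} to every root, and color the remaining tuples arbitrarily. Let $e$ be a hyperedge of size $m$, and let $S$ lead $e$. Then $S$ is $j^*$-rich in $e$. The colors of $U_{j^*}(S)$ occur in $e$ because they belong to $\Pi_0(S)$. All other colors occur in $e$ by $(*_{j^*})$.
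\end{proof}

\section{Discussion and open problems}

\paragraph{Disjoint tuple nets.}
An \emph{$\eps$-$t$-net}~\cite{AJKSY} for a hypergraph on $n$ vertices is a set of $t$-tuples with a member inside every hyperedge of size at least $\eps n$. The classes of a polychromatic coloring with threshold at most $\eps n$ are disjoint nets of this kind. Hence, for $t\geq d$ and large $\eps n$, every $H\in\HH_d$ has $\Omega_{d,t}((\eps n)^{t-d+1})$ disjoint $\eps$-$t$-nets. This improves the exponent $t-d$ of~\cite{Smo}. Proposition~\ref{prop:lower}, with $\eps=m/n$, shows that the new exponent is best possible.

\paragraph{Classes closed under traces.}
Suppose that $\HH$ is closed under taking traces and that $f_\HH(t,2)<\infty$ for some $t$. Ramsey's theorem bounds the size of a shattered set, so $\HH\subseteq\GG_d$ for some $d$. By Theorem~\ref{thm:general}, $f_\HH(t',k)$ is then polynomially bounded in $k$ for every $t'\geq d$. So such a class admits polychromatic colorings of tuples of some size if and only if its VC-dimension is bounded. Ackerman, Keszegh and P\'alv\"olgyi~\cite{AKP} asked whether finiteness for all $k$ follows for every $t'\geq t$. Our results do not cover the range $t\leq t'<d$. In particular, they do not settle the conjecture, recalled in~\cite{BDMSSS}, that $f_\HH(1,2)<\infty$ forces $f_\HH(1,k)=O(k)$.

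\paragraph{Open problems.}
Does Theorem~\ref{thm:main} hold unchanged for $\GG_d$? For $t>d$ this means removing the logarithm from Theorem~\ref{thm:general}. For $t=d\geq2$ the threshold is known only to lie between $\Omega(k)$ and $O(k^d)$.

For halfspaces in $\R^D$ with $D\geq4$, the exponent lies between $1/t$ and $1/(t-\lfloor D/2\rfloor+1)$. Theorem~\ref{thm:main} shows that the shadow condition and bounded VC-dimension alone cannot improve the latter value. Can the hypergraphs of Section~\ref{sec:lower}, or substitutes for them, be realized by halfspaces in $\R^{2d}$?

\begin{thebibliography}{99}
\small
\bibitem{AKP} E.~Ackerman, B.~Keszegh and D.~P\'alv\"olgyi. Coloring Delaunay-edges and their generalizations. arXiv:1806.03931.
\bibitem{Adi} K.~Adiprasito. Combinatorial Lefschetz theorems beyond positivity. arXiv:1812.10454.
\bibitem{AJKSY} N.~Alon, B.~Jartoux, C.~Keller, S.~Smorodinsky and Y.~Yuditsky. The $\eps$-$t$-net problem. \emph{Discrete Comput. Geom.} 68, 2022.
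\bibitem{BNRR} V.~Bhat, J.~Ne\v set\v ril, C.~Reiher and V.~R\"odl. A Ramsey class for Steiner systems. arXiv:1607.02792.
\bibitem{BDMSSS} A.~Biniaz, J.-L.~De~Carufel, A.~Maheshwari, M.~Smid, S.~Smorodinsky and M.~Stojakovi\'c. Polychromatic coloring of tuples in hypergraphs. \emph{SoCG 2025}; arXiv:2503.22449.
\bibitem{CF} B.~Chazelle and J.~Friedman. A deterministic view of random sampling and its use in geometry. \emph{Combinatorica} 10, 1990.
\bibitem{CS} K.~L.~Clarkson and P.~W.~Shor. Applications of random sampling in computational geometry, II. \emph{Discrete Comput. Geom.} 4, 1989.
\bibitem{ER} P.~Erd\H os and R.~Rado. Combinatorial theorems on classifications of subsets of a given set. \emph{Proc. London Math. Soc.} (3) 2, 1952.
\bibitem{FHR} B.~Felszeghy, G.~Heged\H us and L.~R\'onyai. Algebraic properties of modulo $q$ complete $\ell$-wide families. \emph{Combin. Probab. Comput.} 18, 2009.
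\bibitem{FP83} P.~Frankl and J.~Pach. On the number of sets in a null $t$-design. \emph{European J. Combin.} 4, 1983.
\bibitem{FP84} P.~Frankl and J.~Pach. On disjointly representable sets. \emph{Combinatorica} 4, 1984.
\bibitem{GXYZZ} G.~Ge, Z.~Xu, C.~H.~Yip, S.~Zhang and X.~Zhao. The Frankl--Pach upper bound is not tight for any uniformity. arXiv:2412.11901.
\bibitem{GV} M.~Gibson and K.~Varadarajan. Optimally decomposing coverings with translates of a convex polygon. \emph{Discrete Comput. Geom.} 46, 2011.
\bibitem{HW} D.~Haussler and E.~Welzl. $\eps$-nets and simplex range queries. \emph{Discrete Comput. Geom.} 2, 1987.
\bibitem{Hax} P.~E.~Haxell. A note on vertex list colouring. \emph{Combin. Probab. Comput.} 10, 2001.
\bibitem{Kal} G.~Kalai. The diameter of graphs of convex polytopes and $f$-vector theory. In \emph{Applied Geometry and Discrete Mathematics}, DIMACS Series 4, 1991.
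\bibitem{McM} P.~McMullen. On simple polytopes. \emph{Invent. Math.} 113, 1993.
\bibitem{MR} N.~H.~Mustafa and S.~Ray. $\eps$-Mnets: hitting geometric set systems with subsets. \emph{Discrete Comput. Geom.} 57, 2017.
\bibitem{Pach80} J.~Pach. Decomposition of multiple packing and covering. In \emph{2.~Kolloquium \"uber Diskrete Geometrie}, Salzburg, 1980.
\bibitem{PP} J.~Pach and D.~P\'alv\"olgyi. Unsplittable coverings in the plane. \emph{Adv. Math.} 302, 2016.
\bibitem{PTT} J.~Pach, G.~Tardos and G.~T\'oth. Indecomposable coverings. \emph{Canad. Math. Bull.} 52, 2009.
\bibitem{Pal} D.~P\'alv\"olgyi. Note on polychromatic coloring of hereditary hypergraph families III. arXiv:2611.28664.
\bibitem{Smo} S.~Smorodinsky. Improved bounds on polychromatic colorings of $t$-tuples. arXiv:2611.37720.
\bibitem{SY} S.~Smorodinsky and Y.~Yuditsky. Polychromatic coloring for half-planes. \emph{J. Combin. Theory Ser. A} 119, 2012.
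\bibitem{Spe} J.~Spencer. Restricted Ramsey configurations. \emph{J. Combin. Theory Ser. A} 19, 1975.
\bibitem{Sta} R.~P.~Stanley. The number of faces of a simplicial convex polytope. \emph{Adv. Math.} 35, 1980.
\end{thebibliography}

\end{document}
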